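\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Unavoidable Cyclic Minors of Graphs of Large Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A {\it cyclic minor} of a graph is formed by choosing a cycle, keeping some of its chords, and contracting edges of the cycle.
Dvo\v{r}\'ak, Martins, Thomass\'e, and Trotignon showed that minimum degree $O(t^2)$ forces $K_t$ as a cyclic minor, and asked whether $O(t\sqrt{\ln t})$ is enough.
We prove that it is, and that the threshold is $(\alpha+o(1))t\sqrt{\ln t}$, where $\alpha=0.638\ldots$ is Thomason's constant for ordinary minors.
We also show that the threshold for average degree is $(\sqrt2\,\alpha+o(1))t\sqrt{\ln t}$.
\end{abstract}

\maketitle

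\section{Introduction}
\label{introduction}
This paper determines, asymptotically, how large the degrees of a graph must be before one of its cycles can be contracted to a given complete graph.
Following~\cite{dmtt}, we call a graph a {\it cyclic minor} of $G$ if it arises from a Hamiltonian subgraph of $G$ by contracting edges of one Hamilton cycle and simplifying.
Thus, for $t\geq3$, the graph $K_t$ is a cyclic minor of $G$ exactly when some cycle of $G$ can be cut into $t$ disjoint paths, called {\it arcs}, with an edge of $G$ between every two of them.

We first fix our notation.
Graphs are finite and simple, and $|G|$ is the order of $G$.
For disjoint vertex sets $X$ and $Y$, the number of edges between them is $e(X,Y)$, and the sets are {\it adjacent} if $e(X,Y)>0$.
The set of vertices outside $X$ with a neighbor in $X$ is $N(X)$.
Throughout,
\[
\alpha=\max_{0<p<1}\frac{p}{\sqrt{-\ln(1-p)}}=0.638\ldots .
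\]

Kostochka~\cite{kos} and Thomason~\cite{th84} proved that average degree $O(t\sqrt{\ln t})$ forces an ordinary $K_t$-minor.
Thomason~\cite{th01} later found the best constant.

\begin{theorem}
\label{thomason}
The average degree needed to force a minor isomorphic to $K_t$ is $(\alpha+o(1))t\sqrt{\ln t}$.
\end{theorem}

For cyclic minors, the best bound that we know of is the following one of Dvo\v{r}\'ak, Martins, Thomass\'e, and Trotignon~\cite{dmtt}.

\begin{theorem}
\label{quadratic}
There is a constant $C$ such that, for $t\geq 3$, every graph with minimum degree at least $Ct^2$ has a cyclic minor isomorphic to $K_t$.
\end{theorem}

They ask~\cite[Question~1.2]{dmtt} whether $Ct^2$ can be replaced by $O(t\sqrt{\ln t})$.
Dragani\'c and Gir\~ao~\cite{dg} have since addressed another question from~\cite{dmtt}, which concerns the number of chords of a cycle rather than their arrangement.
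The usual proofs of the Kostochka--Thomason bound, such as the one in~\cite{aks}, start by passing to a minor-minimal graph.
That step is not available here, because the sets that it contracts need not be paths.

Contraction along a cycle also appears in the work of Chun, Ding, Oporowski, and Vertigan~\cite{cdov} on parallel minors.
Their Lemma~4.2 is a Ramsey theorem for cyclic minors: by contracting only edges of a long Hamilton cycle, one obtains a vertex of high degree or a long chordless cycle.
We use the same operation, and our proof resembles theirs in first finding a pattern and then enlarging its parts until they form a contraction.
In~\cite{cdov} the cycle is given, and the work lies in controlling the chords.
Our pattern is complete, so further chords do no harm, and the work lies in finding the cycle.

We have three main results.
Each of the first two answers the question from~\cite{dmtt}, and Section~\ref{lower} shows that the constants $\alpha$ and $\sqrt2\,\alpha$ in them are best possible.

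\begin{theorem}
\label{min}
There is a function $f_{\ref{min}}$ such that, whenever $0<\eta<1$ and $t\geq f_{\ref{min}}(\eta)$, every graph with minimum degree at least $(1+\eta)\alpha t\sqrt{\ln t}$ has a cyclic minor isomorphic to $K_t$.
\end{theorem}

\begin{theorem}
\label{avg}
There is a function $f_{\ref{avg}}$ such that, whenever $0<\eta<1$ and $t\geq f_{\ref{avg}}(\eta)$, every graph with average degree at least $(1+\eta)\sqrt2\,\alpha t\sqrt{\ln t}$ has a cyclic minor isomorphic to $K_t$.
\end{theorem}

\begin{theorem}
\label{kss}
There is a function $f_{\ref{kss}}$ such that, for integers $s\geq2$ and $d\geq f_{\ref{kss}}(s)$, every graph with average degree at least $d$ and no subgraph isomorphic to $K_{s,s}$ has a complete cyclic minor of order $\lfloor d^{1+1/(100s)}\rfloor$.
\end{theorem}

Theorem~\ref{kss} is a cyclic counterpart, with a smaller exponent, of results on ordinary minors by K\"uhn and Osthus~\cite{ko} and Krivelevich and Sudakov~\cite{krs}.

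\section{Families of Graphs without Large Complete Cyclic Minors}
\label{lower}
Before proving that our degree conditions suffice, we explain why they cannot be weakened.

Note first that the cycle cannot be prescribed.
Take two disjoint paths of order $n$ and add all edges between them; this graph also appears in~\cite{dmtt}.
Consider a Hamilton cycle that runs along one path and then along the other.
At most two of its arcs meet both paths, and neither path contains three pairwise adjacent arcs.
So this cycle cannot be contracted to $K_7$, however large $n$ is.

The first graph in the next proposition is the usual random example for ordinary minors, and the calculation follows Bollob\'as, Catlin, and Erd\H{o}s~\cite{bce}.
The second exploits the fact that a path in a bipartite graph uses the two sides almost equally.

\begin{proposition}
\label{examples}
There is a function $f_{\ref{examples}}$ such that, whenever $0<\eta<1$ and $t\geq f_{\ref{examples}}(\eta)$, there are graphs $G_1$ and $G_2$ with no cyclic minor isomorphic to $K_t$, where $G_1$ has minimum degree at least $(1-\eta)\alpha t\sqrt{\ln t}$ and $G_2$ has average degree at least $(1-\eta)\sqrt2\,\alpha t\sqrt{\ln t}$.
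\end{proposition}

\begin{proof}
Let $p$ attain the maximum that defines $\alpha$.
Let $q=1-p$ and $\lambda=\sqrt{\ln t/\ln(1/q)}$, so that $p\lambda=\alpha\sqrt{\ln t}$.
Fix $\xi\in(0,1)$ with $(1-\xi)^2>1-\eta$.
Let $G_1$ be a random graph on $\lfloor(1-\xi)^2t\lambda\rfloor$ vertices.
Let $G_2$ be a random bipartite graph with sides $A$ and $B$, where $|A|=\lfloor(1-\xi)^2t\lambda/\sqrt2\rfloor$ and $|B|=t^2$.
In both graphs the possible edges appear independently with probability $p$.
By Chernoff's inequality, with probability $1-o(1)$, the minimum degree of $G_1$ is $(1+o(1))p|G_1|$ and the average degree of $G_2$ is $(2+o(1))p|A|$.
These are large enough.

Let $s=\lfloor\xi t\rfloor$.
Among any $t$ disjoint paths in $G_1$, at least $s$ have at most $(1-\xi)\lambda$ vertices.
Among any $t$ disjoint paths in $G_2$, at least $s$ have at most $(1-\xi)\lambda/\sqrt2$ vertices in $A$, and hence at most $(1-\xi)\lambda/\sqrt2+1$ in $B$.
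In either graph, a cyclic $K_t$-minor therefore gives $s$ disjoint, pairwise adjacent sets, each of size at most $2\lambda$, with at most $(1-\xi)^2\lambda^2+2\lambda$ possible edges between any two.

There are $\exp(O(t\lambda\ln t))$ ways to choose $s$ disjoint sets subject to these size conditions.
For each choice, the probability that the sets are pairwise adjacent is at most
\[
\exp\Bigl(-\binom s2q^{(1-\xi)^2\lambda^2+2\lambda}\Bigr)=\exp\bigl(-t^{2-(1-\xi)^2-o(1)}\bigr).
\]
Since $2-(1-\xi)^2>1$, the union bound finishes the proof.
\end{proof}

\section{Complete Families and Expanding Subgraphs}
\label{prelim}
In this section, we divide the search for a cyclic minor into two tasks, and we find the subgraph in which both will be carried out.

A {\it complete family} is a collection of disjoint, nonempty, pairwise adjacent vertex sets.
The sets need not be connected.
A set $T\subseteq V(G)$ is {\it orderable} in $G$ if, for every sequence of three or more distinct vertices of $T$, some cycle of $G$ passes through them in the given order.

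\begin{proposition}
\label{thread}
Let $X_1,\dots,X_t$ be a complete family in $G$, where $t\geq3$.
If some cycle of $G$ passes through all of $X_1$, then all of $X_2$, and so on, then $K_t$ is a cyclic minor of $G$.
In particular, this holds if the family lies in an orderable set.
\end{proposition}

\begin{proof}
Cut the cycle immediately after the last vertex of each $X_i$.
The $i$th arc contains $X_i$, so the arcs are pairwise adjacent.
\end{proof}

Complete families are studied in~\cite{hkrs} under the name of complete partitions.
We need only a rough bound, which we prove directly.

\begin{lemma}
\label{family}
Let $F$ be a graph of order $N$ whose degrees all lie between the positive numbers $a$ and $b$, where $a\leq b$.
Let $t$ be a positive integer and $r=\lceil16tb/a\rceil$.
If $aN\geq32r^2\ln r$, then $F$ has a complete family of $t$ sets.
\end{lemma}

\begin{proof}
As $N>a$, we have $N\geq r$.
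Let $\ell=\lfloor N/r\rfloor$ and $p=a/N$.
Then $\ell\geq N/(2r)$, so $p\ell^2\geq8\ln r$.
Choose disjoint $\ell$-sets $X_1,\dots,X_r$ uniformly at random.
Among the vertices outside $X_i$, let $u_i$ be the proportion with no neighbor in $X_i$.
Then $\mathbb E u_i\leq e^{-p\ell}$.
Call $i$ {\it good} if $u_i\leq e^{-p\ell/4}$.

If $p\ell\geq1$, then Markov's inequality shows that $i$ is good with probability at least $1-e^{-3/4}>1/2$.
If $p\ell<1$, then $\mathbb E(1-u_i)\geq p\ell/2$, while always $1-u_i\leq\ell b/(N-\ell)\leq2p\ell b/a$.
Hence $1-u_i\geq p\ell/4$ with probability at least $a/(8b)$, and this inequality makes $i$ good.
In both cases the expected number of good indices is at least $ra/(8b)\geq2t$.

Given $X_i$ with $i$ good, any other set $X_j$ fails to be adjacent to $X_i$ with probability at most $u_i^\ell\leq r^{-2}$.
The expected number of such ordered pairs $(i,j)$ is less than one.
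Discard the first index of each such pair.
For some outcome, at least $2t-1$ good indices remain, and their sets form a complete family.
\end{proof}

Let $d$ be a positive integer and $\gamma>0$.
A graph $H$ is a {\it $(d,\gamma)$-expander} if
\begin{equation}
\label{expand}
|S|+\frac{e(X,Y)}d\geq\gamma|X|\Bigl(1+\frac{|X|}d\Bigr)^{-1/200}
\end{equation}
for every partition $(X,S,Y)$ of $V(H)$ with $|X|\leq2|H|/3$; parts may be empty.
For $D\in\{d,\infty\}$, let
\[
w_D(H)=\sum_{v\in V(H)}\min\{\deg_H(v),D\}.
\]
The inequality $w_D(H)\geq d|H|$ says that $H$ has minimum degree at least $d$ when $D=d$, and average degree at least $d$ when $D=\infty$.

The next lemma is a variant of the expander lemma of Koml\'os and Szemer\'edi~\cite{ksz} and its refinements in~\cite{ss,hkl}.
Truncating the degrees lets us carry a minimum degree hypothesis to the expander.

\begin{lemma}
\label{extract}
Let $0<\delta<1$ and $D\in\{d,\infty\}$.
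Every nonnull graph $G$ with $w_D(G)\geq d|G|$ has a nonnull subgraph $H$ such that $w_D(H)\geq(1-\delta)d|H|$, and either $|H|<d$ or $H$ is a $(d,\delta/4000)$-expander.
\end{lemma}

\begin{proof}
Let $c=1/200$ and $\psi(x)=d\bigl(1-\delta(1+x/d)^{-c}\bigr)$.
This function is increasing, with values between $(1-\delta)d$ and $d$.
Let $H$ be a smallest nonnull induced subgraph of $G$ with $w_D(H)\geq|H|\psi(|H|)$, and let $n=|H|$.
We may assume that $n\geq d$.

Take a partition $(X,S,Y)$ with $x=|X|\leq2n/3$, and let $s=|S|$.
In checking~\eqref{expand}, we may assume that $x\geq1$ and $s\leq x/8$, so $x+s\leq3n/4$.
Both $X\cup S$ and $Y\cup S$ are then proper subsets of $V(H)$.
The function $y\mapsto\min\{y,D\}$ is increasing and subadditive, so the choice of $H$ gives
\begin{align*}
n\psi(n)&\leq w_D(H[X\cup S])+w_D(H[Y\cup S])+2e(X,Y)\\
&\leq x\psi(x+s)+sd+(n-x)\psi(n)+2e(X,Y).
\end{align*}
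Thus $sd+2e(X,Y)\geq x(\psi(n)-\psi(x+s))$.
The number $1+(x+s)/d$ is at most $\frac78(1+n/d)$, since $n\geq d$, and it is also at most $\frac98(1+x/d)$.
Therefore
\[
\psi(n)-\psi(x+s)\geq\delta d\bigl(1-(7/8)^c\bigr)(8/9)^c(1+x/d)^{-c}\geq\frac{\delta d}{2000}(1+x/d)^{-c}.
\]
This yields~\eqref{expand} with $\gamma=\delta/4000$.
\end{proof}

\section{Unavoidable Cyclic Minors of Expanders}
\label{sparse}
Here we treat expanders whose order is much larger than $d$.
Lemma~\ref{moderate} covers orders up to $d^7$, and Lemma~\ref{huge} covers the rest.
In each case we find an orderable set that contains a complete family.

We begin with a slightly weakened form of a theorem of Haxell~\cite{hax}.
Theorems of this kind are a standard tool for finding disjoint paths in expanders; see, for example,~\cite{bm}.

\begin{theorem}
\label{haxell}
Let $\mathcal H_1,\dots,\mathcal H_s$ be finite families of nonempty sets of size at most $r$.
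Suppose that, for each nonempty $I\subseteq\{1,\dots,s\}$, no set of size at most $2r|I|$ meets every member of $\bigcup_{i\in I}\mathcal H_i$.
Then one can choose pairwise disjoint sets, one from each family.
\end{theorem}

\begin{lemma}
\label{order}
The following holds for all sufficiently small $\eps>0$.
Let $d$ be a positive integer, and let $H$ be a graph of order $n=\eps^{-100}d$ such that
\begin{equation}
\label{uniform}
|S|+e(X,Y)/d\geq\eps|X|
\end{equation}
for every partition $(X,S,Y)$ of $V(H)$ with $|X|\leq2n/3$.
Let $T_0\subseteq V(H)$, and suppose that $|N(A)\setminus T_0|\geq\eps^{-6}|A|/4$ for every $A\subseteq T_0$.
Then $T_0$ has a subset $T$, orderable in $H$, with $|T_0\setminus T|\leq\eps^3|T_0|$.
\end{lemma}

\begin{proof}
Let $L=\lfloor\eps^{-2}\rfloor$.
For $W\subseteq V(H)$, call a vertex {\it $W$-central} if it lies outside $W$ and more than $n/2$ vertices are within distance $L$ of it in $H-W$.
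We first show that
\begin{equation}
\label{central}
\text{at most $12|W|/\eps^2$ vertices of $H$ are not $W$-central.}
\end{equation}

We may assume that $|W|<\eps^2n/12$.
As is usual (compare~\cite{dg}), we remove a largest set that fails to expand.
Let $J\subseteq V(H)\setminus W$ be largest subject to $|J|\leq2n/3$ and $|N(J)\setminus W|\leq\eps|J|/2$.
Applying~\eqref{uniform} with $X=J$ and $S=N(J)$ gives $|J|\leq2|W|/\eps<n/6$.
Let $W'=W\cup J$, so $|W'|\leq3|W|/\eps$.
Every nonempty $X\subseteq V(H)\setminus W'$ with $|X|\leq n/2$ satisfies $|N(X)\setminus W'|>\eps|X|/2$, since otherwise $J\cup X$ would contradict the choice of $J$.

Let $B$ be the set of vertices of degree less than $\eps d/2$ in $H-W'$.
If $X\subseteq B$ and $|X|\leq2n/3$, then~\eqref{uniform} with $S=W'$ gives $|X|\leq6|W|/\eps^2<n/2$.
Hence $|B|\leq6|W|/\eps^2$.
Around any vertex outside $W'\cup B$, the ball of radius one in $H-W'$ has at least $\eps d/2$ vertices.
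Each further step multiplies the size of the ball by at least $1+\eps/2$, until that size exceeds $n/2$.
Since $(1+\eps/2)^{L-1}>\eps^{-101}$, the vertex is $W$-central.
This proves~\eqref{central}.

Say that $W$ {\it blocks} a vertex $v\in T_0$ if no neighbor of $v$ is $(W\cup T_0)$-central.
Every superset of $W$ then blocks $v$ too.
Call $A\subseteq T_0$ {\it weak} if some set of size at most $10L|A|$ blocks every vertex of $A$.
The empty set is weak, and so is the union of two disjoint weak sets.
Let $A_0$ be a largest weak set, and let $T=T_0\setminus A_0$.
Then $T$ has no nonempty weak subset.
By~\eqref{central},
\[
\eps^{-6}|A_0|/4\leq|N(A_0)\setminus T_0|\leq12\eps^{-2}\bigl(10L|A_0|+|T_0|\bigr).
\]
For small $\eps$, this gives $|A_0|\leq96\eps^4|T_0|\leq\eps^3|T_0|$.

Now let $v_1,\dots,v_s$ be distinct vertices of $T$, where $s\geq3$, and let $v_{s+1}=v_1$.
Let $\mathcal H_i$ consist of the interiors of those paths from $v_i$ to $v_{i+1}$ that have between $1$ and $2L+1$ internal vertices, none in $T_0$.
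Suppose that $I$ is nonempty, and that a set $W$ of size at most $5L|I|$ meets every member of $\bigcup_{i\in I}\mathcal H_i$.
Any two $(W\cup T_0)$-central vertices are within distance $2L$ in $H-(W\cup T_0)$.
So, for each $i\in I$, the set $W$ blocks $v_i$ or $v_{i+1}$.
It thus blocks at least $|I|/2$ vertices of $T$, and these form a nonempty weak set, a contradiction.
As $2(2L+1)\leq5L$, Theorem~\ref{haxell} supplies paths with disjoint interiors, and their union is the required cycle.
\end{proof}

\begin{lemma}
\label{moderate}
There is a function $f_{\ref{moderate}}$ with the following property.
Let $H$ be a $(d,\gamma)$-expander of order $Kd$, where $f_{\ref{moderate}}(\gamma)\leq K\leq d^6$.
If $t\geq3$ and $t\sqrt{\ln t}\leq K^{1/4}d$, then $H$ has a cyclic minor isomorphic to $K_t$.
\end{lemma}

\begin{proof}
Let $n=Kd$ and $\eps=K^{-1/100}$.
By taking $f_{\ref{moderate}}(\gamma)$ large, we may assume that $\eps$ is small, that $d$ is large, and that $\gamma(1+K)^{-1/200}\geq\eps$.
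Then $H$ satisfies~\eqref{uniform}.

We first find a subgraph whose degrees are not too far apart.
Let $F_0$ be an edge-maximal spanning subgraph of $H$ with maximum degree at most $d$, and let $S$ be its set of vertices of degree $d$.
If $|S|\geq\eps n/8$, then $F_0$ has at least $\eps dn/16$ edges.
Otherwise, partition $V(H)\setminus S$ into $X$ and $Y$ with $n/4\leq|X|\leq n/2$.
By~\eqref{uniform}, we have $e(X,Y)\geq\eps dn/8$, and all these edges lie in $F_0$ by maximality.
So $F_0$ has at least $\eps dn/16$ edges in either case.
Repeatedly delete vertices of degree less than $\eps^2d$.
The remaining graph $F$ has at least $\eps dn/32$ edges, so $|F|\geq\eps^2n$, and its degrees lie between $\eps^2d$ and $d$.

Put each vertex of $F$ into $T_0$ independently with probability $\eps^8$.
We have $\eps^{10}d\geq d^{0.4}$ and $n\leq d^7$.
By Chernoff's inequality and the union bound, we may therefore fix $T_0$ so that $|T_0|\geq\eps^{10}n/2$ and each $v\in V(F)$ has, in $F$, between $\eps^8\deg_F(v)/2$ and $2\eps^8\deg_F(v)$ neighbors in $T_0$.
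For $A\subseteq T_0$, at least $\eps^2d|A|/2$ edges of $F$ join $A$ to vertices outside $T_0$, and each such vertex meets at most $2\eps^8d$ of them.
Hence $|N(A)\setminus T_0|\geq\eps^{-6}|A|/4$.
Let $T$ be the orderable set given by Lemma~\ref{order}.

The graph $F[T_0]$ has at least $\eps^{10}d|T_0|/4$ edges and maximum degree at most $b=2\eps^8d$.
Delete $T_0\setminus T$, and then repeatedly delete vertices of degree less than $a=\eps^{11}d$.
At most $3\eps^{11}d|T_0|$ edges are lost, so at least $\eps^{10}d|T_0|/8$ remain.
The order $N$ of the resulting graph is thus at least $\eps^2|T_0|/8\geq\eps^{13}n$.
With $r=\lceil16tb/a\rceil\leq\eps^{-4}t$, we have
\[
32r^2\ln r\leq\eps^{-9}t^2\ln t\leq\eps^{-59}d^2\leq\eps^{-76}d^2\leq aN.
\]
By Lemma~\ref{family}, the set $T$ contains a complete family of $t$ sets, and Proposition~\ref{thread} applies.
\end{proof}

When the order is very large, we route the cycle through an ordinary complete minor.
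Recall that the {\it branch sets} of a $K_h$-minor form a complete family of $h$ connected sets.
A {\it separation} of a graph is a pair $(A,B)$ of vertex sets that cover the vertices, with no edge between $A\setminus B$ and $B\setminus A$; its {\it order} is $|A\cap B|$.
We use the following theorems of Alon, Seymour, and Thomas~\cite{ast} and of Robertson and Seymour~\cite[Section~5]{rs}.
The separator theorem is also combined with rooted complete minors, for a different problem on cycles, in~\cite{agh}.

\begin{theorem}
\label{separator}
If a graph of order $n$ has no $K_h$-minor, then its vertex set has a partition $(X,S,Y)$ with $e(X,Y)=0$, $|X|,|Y|\leq2n/3$, and $|S|\leq h^{3/2}n^{1/2}$.
\end{theorem}

\begin{theorem}
\label{linkage}
Let $Z\subseteq V(G)$, and fix the branch sets of a $K_h$-minor of $G$, where $h\geq3|Z|/2$.
Suppose that there is no separation $(A,B)$ of order less than $|Z|$ such that $Z\subseteq A$ and some branch set is disjoint from $A$.
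Then, for every partition of $Z$ into nonempty sets $Z_1,\dots,Z_s$, there are disjoint connected subgraphs $G_1,\dots,G_s$ with $V(G_i)\cap Z=Z_i$ for each $i$.
\end{theorem}

\begin{lemma}
\label{huge}
There is a function $f_{\ref{huge}}$ such that, whenever $d\geq f_{\ref{huge}}(\gamma)$ and $3\leq t\leq d^{1.01}$, every $(d,\gamma)$-expander of order at least $d^7$ has a cyclic minor isomorphic to $K_t$.
\end{lemma}

\begin{proof}
Let $d$ be large in terms of $\gamma$.
Let $k=\lceil d^{2.02}\rceil$, $h=\lceil d^{2.2}\rceil$, and $\lambda=\lfloor\sqrt d\rfloor$.
Let $H$ be a $(d,\gamma)$-expander of order $n\geq d^7$.
By~\eqref{expand}, every partition $(X,S,Y)$ with $|X|\leq2n/3$ satisfies
\begin{equation}
\label{power}
|S|+e(X,Y)/d\geq\tfrac\gamma2|X|^{0.995}.
\end{equation}

A {\it double star} consists of two adjacent {\it centers} with $\lambda$ leaves attached to each.
We choose $k$ disjoint double stars in $H$, as subgraphs, one at a time.
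Let $W$ be the set of vertices already used, so $|W|\leq d^3$.
Let $W_1$ be the set of vertices of degree at most $2\lambda$ in $H-W$.
If $X\subseteq W_1$ had size $d^4$, then~\eqref{power} with $S=W$ would give $d^3+2\lambda d^3\geq\frac\gamma2d^{3.98}$, which is false.
So $|W_1|<d^4$.
Since $n>d^3+(2\lambda+1)d^4$, some vertex of $H-W$ is neither in $W_1$ nor adjacent to it.
This vertex and any one of its neighbors in $H-W$ both have degree at least $2\lambda+1$ there, so they are the centers of a new double star.
Let $T_0$ be the set of all $2k$ centers, and let $H'=H-T_0$.

If $H$ had no $K_h$-minor, Theorem~\ref{separator} would give a partition with $e(X,Y)=0$, $|S|\leq n^{0.98}$, and $n/4\leq|X|\leq2n/3$, contrary to~\eqref{power}.
So $H'$ has a complete minor with at least $h-2k\geq h/2$ branch sets, which we fix.

Say that a separation $(A,B)$ of $H'$ {\it encloses} a set $Z$ if $Z\subseteq A$ and some branch set is disjoint from $A$.
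In that case every branch set that avoids $A\cap B$ lies in $B\setminus A$, because the branch sets are connected and pairwise adjacent.
Call $Z$ {\it free} if every separation enclosing it has order at least $|Z|$.
Let $Z$ be maximal among the free sets that consist of leaves of our double stars, with at most two leaves at each center.
Then $|Z|\leq4k$.
Call a center {\it deficient} if fewer than two of its leaves are in $Z$.
We will show that few centers are deficient.

Call a separation {\it tight} if it encloses $Z$ and has order $|Z|$; one example is $(Z,V(H'))$.
Let $(A,B)$ and $(A',B')$ be tight.
As $h/2>8k$, some branch set avoids both $A\cap B$ and $A'\cap B'$, and so avoids $A\cup A'$.
Thus $(A\cap A',B\cup B')$ and $(A\cup A',B\cap B')$ both enclose $Z$.
Their orders sum to $2|Z|$, so both are tight.
Consequently there is a tight separation $(A,B)$ such that $A$ contains the first side of every tight separation.
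If $z\notin Z$ is a leaf at a deficient center, then $Z\cup\{z\}$ is not free.
A separation witnessing this is tight, so $z\in A$.
Hence $A$ contains all leaves at deficient centers.

Apply~\eqref{power} with $S=T_0\cup(A\cap B)$, which has size at most $6k$.
It shows that the smaller of $A\setminus B$ and $B\setminus A$ has at most $d^{2.1}$ vertices.
But $B\setminus A$ contains at least $h/2-4k>d^{2.1}$ branch sets.
So $|A|\leq d^{2.1}+4k\leq2d^{2.1}$, and at most $2d^{2.1}/\lambda\leq k/2$ centers are deficient.

Let $T$ be the set of centers that are not deficient, and let $v^-$ and $v^+$ be the two leaves of $v\in T$ that lie in $Z$.
Given a cyclic sequence $v_1,\dots,v_s$ of distinct vertices of $T$, partition $Z$ into the pairs $\{v_i^+,v_{i+1}^-\}$ and singletons.
Theorem~\ref{linkage}, applied to $H'$, joins these pairs by disjoint paths.
Thus $T$ is orderable in $H$.
Moreover, $H[T]$ has a matching with at least $k/2\geq\binom t2$ edges.
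Assign a different edge of this matching to each pair $i<j$ in $\{1,\dots,t\}$, and put one of its ends in $X_i$ and the other in $X_j$.
The sets $X_1,\dots,X_t$ form a complete family, and Proposition~\ref{thread} applies.
\end{proof}

These two lemmas already give one of our main results.

\begin{proof}[Proof of Theorem~\ref{kss}]
Let $d$ be large in terms of $s$, and let $t=\lfloor d^{1+1/(100s)}\rfloor$.
Apply Lemma~\ref{extract} with $D=\infty$ and $\delta=1/2$ to obtain a subgraph $H$ of average degree at least $d/2$.
By the K\H{o}v\'ari--S\'os--Tur\'an theorem~\cite{kst}, a graph of order $n$ with no $K_{s,s}$ subgraph has average degree $O_s(n^{1-1/s})$.
Hence $K=|H|/d\geq d^{1/s}$, and $H$ is a $(d,1/8000)$-expander.
Since $t\sqrt{\ln t}\leq K^{1/4}d$ and $t\leq d^{1.01}$, Lemma~\ref{moderate} or Lemma~\ref{huge} gives the result.
\end{proof}

\section{Unavoidable Cyclic Minors of Dense Graphs}
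\label{dense}
It remains to handle graphs of order $O(d)$, and it is here that the two constants arise.
We combine the random partitions of Thomason~\cite{th01} with the method of \L uczak~\cite{luc}, in which a matching in one component of a reduced graph is turned into a long cycle.

The {\it density} of a pair $(X,Y)$ of disjoint vertex sets is $e(X,Y)/(|X||Y|)$.
A pair of $m$-sets is {\it $\eps$-regular} if any two subsets, one from each set and each with more than $\eps m$ vertices, have density within $\eps$ of that of the pair.
An {\it $(\eps,\beta)$-system} is a graph whose vertex set is partitioned into independent {\it classes} $V_1,\dots,V_k$ of equal size, such that every pair $(V_i,V_j)$ is $\eps$-regular, with density $p_{ij}$ either zero or greater than $\beta$.
Its {\it reduced graph} has vertex set $\{1,\dots,k\}$ and an edge $ij$ of weight $p_{ij}$ whenever $p_{ij}>0$.

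We need the degree form of Szemer\'edi's regularity lemma~\cite[Theorem~1.10]{ksi}, stated here with the exceptional class deleted, and a theorem of Alon~\cite{alon}.
A {\it linear forest} is a graph whose components are paths.

\begin{theorem}
\label{regularity}
There is a function $f_{\ref{regularity}}$ such that, for $\eps,\beta\in(0,1)$, every graph $H$ of order $n\geq f_{\ref{regularity}}(\eps)$ contains an $(\eps,\beta)$-system $H'$ with at most $f_{\ref{regularity}}(\eps)$ classes, where $|H'|\geq(1-\eps)n$ and $\deg_{H'}(v)\geq\deg_H(v)-(\beta+2\eps)n$ for all $v\in V(H')$.
\end{theorem}

\begin{theorem}
\label{arboricity}
Every graph of maximum degree at most $\Delta$ is the union of at most $(1/2+o(1))\Delta$ linear forests, where $o(1)$ tends to zero as $\Delta\to\infty$.
\end{theorem}

Let $R$ be any graph with positive edge weights $p_{ij}$.
Put $p_{ij}=0$ when $ij$ is not an edge, and let $\rho_i=\sum_jp_{ij}$.
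A nonempty set $U\subseteq V(R)$ is {\it matchable} if it lies in one component of $R$ and has a permutation $\sigma$ such that each $i\in U$ is adjacent to $\sigma(i)$.
Define
\[
Q(U)=\sum_{i\in U}\sum_{j\in U}p_{ij}^2.
\]
The factor $\sqrt2$ between Theorems~\ref{min} and~\ref{avg} comes from the following lemma.

\begin{lemma}
\label{weights}
Let $R$ be a nonnull weighted graph as above, let $\rho>0$, and let $0<\delta<1/9$.
\begin{enumerate}
\item If the mean of the numbers $\rho_i$ is at least $\rho$, then some matchable set $U$ has $Q(U)\geq\rho^2/2$.
\item If the mean of the numbers $\min\{\rho_i,\rho\}$ is at least $(1-\delta)\rho$, then some matchable set $U$ has $Q(U)\geq(1-9\delta)^2\rho^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose first that $R$ is connected, that $\theta>0$, and that $Y=\{i:\rho_i\geq\theta\}$ is nonempty.
We claim that some matchable set $U$ satisfies $Q(U)\geq2\theta^2$ or $Y\subseteq U$.
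Write $\Gamma(B)$ for the set of all vertices, in $B$ or not, that have a neighbor in $B$.

Assume that some $B\subseteq Y$ has $|\Gamma(B)|<|B|$, and choose $B$ minimal.
The set $B\setminus\Gamma(B)$ has all its neighbors in the smaller set $\Gamma(B)\setminus B$.
By minimality, then, $B$ is disjoint from $A=\Gamma(B)$.
Note that $A$ is nonempty.
Take $b\in B$.
By minimality and Hall's theorem, $B\setminus\{b\}$ can be matched into $A$, and this matching covers $A$ because $|A|<|B|$.
So $U=A\cup(B\setminus\{b\})$ is matchable.
By the Cauchy--Schwarz inequality, $\sum_{j\in A}p_{ij}^2\geq\theta^2/|A|$ for each $i\in B$.
Hence $Q(U)\geq2\theta^2$.

If there is no such $B$, then Hall's theorem gives an injection $g:Y\to V(R)$ with each $i$ adjacent to $g(i)$.
The pairs $(i,g(i))$ form disjoint directed cycles and paths that cover $Y$, and each path ends outside $Y$.
Let $\sigma=g$ on the cycles.
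Remove the last vertex of each path of odd order, and let $\sigma$ exchange the vertices of each path in consecutive pairs.
This gives a matchable set containing $Y$, and proves the claim.

For (1), pass to a smallest nonnull induced subgraph that satisfies the hypothesis.
It is connected, and in it $\rho_i\geq\rho/2$ for all $i$.
Apply the claim with $\theta=\rho/2$.
Either $Q(U)\geq\rho^2/2$, or $U$ is the whole vertex set and the Cauchy--Schwarz inequality gives $Q(U)\geq\rho^2$.

For (2), pass to a component that satisfies the hypothesis, and let $k$ be its order.
Let $\theta=\rho/\sqrt2$.
As $\rho-\theta>\rho/4$, at most $4\delta k$ vertices lie outside $Y$.
By the claim, either $Q(U)\geq\rho^2$, or $Y\subseteq U$ and
\[
\sum_{i\in U}\sum_{j\in U}p_{ij}\geq\sum_i\rho_i-2\sum_{i\notin U}\rho_i\geq(1-9\delta)\rho k.
\]
In the latter case, the Cauchy--Schwarz inequality gives the stated bound.
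\end{proof}

We now turn a matchable set into a cyclic minor.

\begin{lemma}
\label{embed}
There is a function $f_{\ref{embed}}$ with the following property.
Let $\xi,\beta\in(0,1/10)$, let $\eps=\beta^2\xi/1000$, and let $t\geq f_{\ref{embed}}(\xi,\beta,M)$.
Let $H$ be an $(\eps,\beta)$-system with at most $M$ classes, each of size $m$.
If its reduced graph $R$ has a matchable set $U$ with
\[
(1-\xi)^9m^2Q(U)\geq\alpha^2t^2\ln t,
\]
then $H$ has a cyclic minor isomorphic to $K_t$.
\end{lemma}

\begin{proof}
Asymptotic notation refers to $t\to\infty$ with $\xi$, $\beta$, and $M$ fixed.
Let
\[
m'=\lfloor(1-\xi)m/2\rfloor,\quad r=\lceil(1+\xi)t\rceil,\quad\ell=\lfloor m'/r\rfloor,\quad Q'=4(1-\xi)^2Q(U).
\]
Since $Q(U)\leq M^2$, both $m/t$ and $\ell$ tend to infinity.
For large $t$ we have $\ell\geq(1-\xi)^2m/(2t)$, so
\begin{equation}
\label{exponent}
(1-\xi)^3\ell^2Q'\geq\alpha^2\ln t.
\end{equation}
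Note also that $Q'\geq\beta^2$ and $m'\geq m/3$.

Let $\sigma$ be a permutation showing that $U$ is matchable.
In each class $V_i$, set aside a {\it reservoir} $W_i$ of size $\lceil\xi m/2\rceil$.
If $ij\in E(R)$, then all but at most $\eps m$ vertices of $V_i$ have at least $\beta\xi m/4$ neighbors in $W_j$.
So, for each $i\in U$, we can choose disjoint $m'$-sets $C_i^+$ and $C_i^-$ in $V_i\setminus W_i$ whose vertices have at least $\beta\xi m/4$ neighbors in $W_{\sigma(i)}$ and in $W_{\sigma^{-1}(i)}$, respectively.
Call these sets {\it cells}, and call $C_i^+$ and $C_{\sigma(i)}^-$ {\it partners}.
There are at most $2M$ cells, and each has exactly one partner.
A cell in $V_i$ and a cell in another class $V_j$ have density at least $(1-\xi)p_{ij}$.

For a vertex $v$ in a cell, and a cell $C$, let $p_C(v)$ be the proportion of vertices of $C$ adjacent to $v$.
Let $h(v)=\sum_Cp_C(v)^2$.
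For a vertex set $X$, let $z_X(v)=\exp(\ell h(v)/\alpha^2)$ if $v$ has no neighbor in $X$, and let $z_X(v)=0$ otherwise.
A {\it sample} is a set consisting of $\ell$ vertices from each cell.
A sample $X$ is {\it good} if it has the following properties.
\begin{enumerate}
\item[(a)] For each two partners $C$ and $C'$, the set $X\cap(C\cup C')$ can be partitioned into at most $26\eps\ell/\beta$ paths of $H$.
\item[(b)] $\sum_{v\in X}h(v)\geq(1-\xi)\ell Q'$.
\item[(c)] The sum of $z_X(v)$ over all vertices in cells is at most $\ell m'$.
\end{enumerate}

\smallskip
\noindent{\it Step 1: A uniformly random sample $X$ is good with probability $1-o(1)$.}
The sum of $\ell$ numbers drawn without replacement from a list in $[0,1]$ has variance at most $\ell$.
By Chebyshev's inequality, it is within $\ell^{2/3}$ of its mean with probability $1-o(1)$.
We use this estimate several times.

For (a), let $C$ and $C'$ be partners, and let $p>\beta$ be the density of their classes.
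The density of $(C,C')$ is at least $p-\eps$.
Applying the estimate first to $X\cap C$ and then to $X\cap C'$ shows that, with probability $1-o(1)$, there are at least $(p-2\eps)\ell^2$ edges between these two sets.
By regularity, at most $\eps m\leq3\eps m'$ vertices of either cell have more than $(p+\eps)m'$ neighbors in the other.
Each remaining vertex has more than $(p+2\eps)\ell$ sampled neighbors in the other cell with probability $o(1)$.
By the estimate and Markov's inequality, with probability $1-o(1)$, at most $4\eps\ell$ vertices on each side of the sampled bipartite graph have degree above $(p+2\eps)\ell$.

Delete the edges at these vertices.
At least $(p-10\eps)\ell^2$ edges remain, and by Theorem~\ref{arboricity} they lie in at most $(p+3\eps)\ell/2$ linear forests.
One of these forests has at least
\[
2\ell\,\frac{p-10\eps}{p+3\eps}\geq2\ell-\frac{26\eps\ell}\beta
\]
edges.
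Viewed as a forest on all $2\ell$ vertices, it gives (a).

For (b), convexity and our bound on the densities of cells show that the mean of $\sum_{v\in X}h(v)$ is at least $\ell Q'$.
Since $0\leq h\leq2M$, the estimate applies in each cell and gives (b) with probability $1-o(1)$.

For (c), the definition of $\alpha$ gives $1-x\leq\exp(-x^2/\alpha^2)$ for $0\leq x\leq1$.
The probability that $v$ has no neighbor in $X$ is therefore at most
\[
\prod_C(1-p_C(v))^\ell\leq\exp(-\ell h(v)/\alpha^2).
\]
Thus $\mathbb E z_X(v)\leq1$, and (c) fails with probability at most $2M/\ell$.

\smallskip
\noindent{\it Step 2: There is a complete family of $t$ good samples.}
Choose disjoint samples $X_1,\dots,X_r$ uniformly at random, and condition on a good value of $X_1$.
The sets $X_2\cap C$ are then independent, uniformly random $\ell$-subsets of the sets $C\setminus X_1$.
By (c), the mean of $z_{X_1}$ on each $C\setminus X_1$ is at most $\ell m'/(m'-\ell)\leq2\ell$.
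Maclaurin's inequality says that the average product of $\ell$ distinct entries of a nonnegative list is at most the $\ell$th power of the mean entry.
Hence
\[
\mathbb E\prod_{v\in X_2}z_{X_1}(v)\leq(2\ell)^{2M\ell}=\exp(o(\ell^2)).
\]
If $X_2$ is good and not adjacent to $X_1$, then by (b) this product is at least $\exp((1-\xi)\ell^2Q'/\alpha^2)$.
By Markov's inequality and~\eqref{exponent}, this happens with probability at most
\[
\exp\bigl(-(1-\xi)^2\ell^2Q'/\alpha^2\bigr)\leq t^{-1-\xi}.
\]
So the expected number of nonadjacent pairs of good samples is $o(t)$.
By Step~1, the same is true of the number of samples that are not good.
Discard the latter, and one member of each such pair.
For some outcome at least $t$ samples remain, and we name $t$ of them $X_1,\dots,X_t$.

\smallskip
\noindent{\it Step 3: Some cycle passes through $X_1,\dots,X_t$ in turn.}
By (a), each sample and each pair of partners give a {\it group} of at most $26\eps\ell/\beta$ paths.
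Orient these paths and list them cyclically, group by group, taking first the groups of $X_1$, then those of $X_2$, and so on.
We will join the last vertex $x$ of each path to the first vertex $y$ of the next through the reservoirs.

By the choice of the cells, $x$ and $y$ have at least $\beta\xi m/4$ neighbors in reservoirs $W_a$ and $W_b$, respectively, where $a,b\in U$.
Choose a walk in $R$ from $a$ to $b$ that has at least one edge and visits no vertex more than twice.
This is possible because $U$ lies in one component, which has an edge.
If the two paths are in the same group, belonging to $C_i^+$ and $C_{\sigma(i)}^-$, then take $a$, $b$, and the whole walk within $\{i,\sigma(i)\}$.
At most $Mt$ joins are between different groups, and each class meets at most two pairs of partners.
Since $\ell t\leq m/2$, the total number of visits of all the walks to any one vertex of $R$ is at most
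\[
2\Bigl(2\cdot\frac{26\eps\ell}\beta\,t+Mt\Bigr)\leq\frac{53\eps m}\beta\leq\frac{\beta\xi m}8.
\]

We make the joins one at a time, using one new vertex of $W_i$ for each visit to $i$.
At every stage, each reservoir has at least $\beta\xi m/8\geq125\eps m$ unused vertices, and so do the neighborhoods of $x$ in $W_a$ and of $y$ in $W_b$.
If the current walk is $i_1\dots i_s$, we can therefore choose disjoint sets $Z_j\subseteq W_{i_j}$, each of more than $2\eps m$ unused vertices, with $x$ adjacent to all of $Z_1$ and $y$ adjacent to all of $Z_s$.
By regularity, for any subset of $Z_j$ with more than $\eps m$ vertices, all but at most $\eps m$ vertices of $Z_{j+1}$ have a neighbor in that subset.
By induction on $j$, more than $\eps m$ vertices of $Z_j$ are ends of paths $z_1\dots z_j$ with $z_1\in Z_1,\dots,z_j\in Z_j$.
The case $j=s$ gives the join.

The paths and the joins together form the desired cycle, and Proposition~\ref{thread} applies.
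\end{proof}

\section{Unavoidable Cyclic Minors of Graphs of Large Degree}
\label{main}
We can now prove the two remaining theorems together.
Lemma~\ref{extract} provides a subgraph, and its order decides whether we use Section~\ref{sparse} or Section~\ref{dense}.

\begin{proof}[Proof of Theorems~\ref{min} and~\ref{avg}]
Given $\eta$, choose $\delta\in(0,1/100)$ so that
\begin{equation}
\label{slack}
(1-\delta)^9(1-18\delta)^2(1+\eta)^2>1.
\end{equation}
Let $\gamma=\delta/4000$, $K=\max\{16,f_{\ref{moderate}}(\gamma)\}$, $\beta=\delta/(4K)$, $\eps=\beta^2\delta/1000$, and $M=f_{\ref{regularity}}(\eps)$.
These numbers depend only on $\eta$.
Let $t$ be large in terms of all of them.

Let $\kappa=1$ for Theorem~\ref{min} and $\kappa=\sqrt2$ for Theorem~\ref{avg}, and let $d=\lfloor(1+\eta)\kappa\alpha t\sqrt{\ln t}\rfloor$.
Let $D=d$ in the first case and $D=\infty$ in the second.
A graph $G$ satisfying the hypothesis then has $w_D(G)\geq d|G|$.
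Let $H$ be the subgraph given by Lemma~\ref{extract}, and let $n=|H|$.

Suppose that $n\geq Kd$, so that $H$ is a $(d,\gamma)$-expander.
Since $\alpha>1/2$, we have $t\leq d$ and $t\sqrt{\ln t}\leq2d\leq(n/d)^{1/4}d$.
The required cyclic minor is given by Lemma~\ref{moderate} if $n\leq d^7$, and by Lemma~\ref{huge} otherwise.

Suppose instead that $n<Kd$.
As $w_D(H)\leq n^2$, we have $n\geq(1-\delta)d\geq M$.
Let $H'$ be the $(\eps,\beta)$-system given by Theorem~\ref{regularity}, with $k$ classes of size $m$ and reduced graph $R$.
Then
\[
w_D(H')\geq w_D(H)-(\beta+3\eps)n^2\geq(1-2\delta)dn.
\]
The number $m\rho_i$ is the mean degree in $H'$ of the vertices of $V_i$.
Since $y\mapsto\min\{y,D\}$ is concave and $km\leq n$,
\[
\frac1k\sum_{i=1}^k\min\{m\rho_i,D\}\geq\frac{w_D(H')}{km}\geq(1-2\delta)d.
\]
If $D=\infty$, apply Lemma~\ref{weights}(1) with $\rho=(1-2\delta)d/m$.
If $D=d$, apply Lemma~\ref{weights}(2) with $\rho=d/m$ and with $2\delta$ in place of $\delta$.
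In both cases we obtain a matchable set $U$ with
\[
m^2Q(U)\geq(1-18\delta)^2d^2/\kappa^2.
\]
By~\eqref{slack}, and because $t$ is large, $(1-\delta)^9m^2Q(U)\geq\alpha^2t^2\ln t$.
Lemma~\ref{embed}, with $\xi=\delta$, shows that $K_t$ is a cyclic minor of $H'$, and hence of $G$.
\end{proof}

\section{Consequences and Further Questions}
\label{conclusion}
A $c$-connected graph has minimum degree at least $c$.
In the language of~\cite{cdov}, Theorem~\ref{min} therefore shows that connectivity $(\alpha+o(1))t\sqrt{\ln t}$ forces a Hamiltonian induced subgraph with $K_t$ as a parallel minor, obtained by contracting only edges of a Hamilton cycle.

The proof of Proposition~\ref{examples} uses only that the arcs are disjoint paths.
Hence the thresholds for a $K_t$-minor whose branch sets are spanned by paths are also $(\alpha+o(1))t\sqrt{\ln t}$ for minimum degree and $(\sqrt2\,\alpha+o(1))t\sqrt{\ln t}$ for average degree.
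To first order, nothing more is needed to place those paths end to end on one cycle.

Because we use the regularity lemma, our error terms tend to zero very slowly, and their true order remains open.
Our methods also say nothing about small $t$; for $t=5$, the bounds in~\cite{dmtt} place the minimum degree threshold between $6$ and $8$.
Finally, we have not tried to optimize the exponent in Theorem~\ref{kss}, and we do not know whether it can be raised to the one known for ordinary minors~\cite{krs}.

\begin{thebibliography}{99}

\bibitem{agh} J. Ai, G. Gutin, and Y. Hao, A linear bound for nested cycles without geometric crossings, arXiv:2609.02234.

\bibitem{alon} N. Alon, The linear arboricity of graphs, {\it Israel J. Math.} 62 (1988), 311--325.

\bibitem{aks} N. Alon, M. Krivelevich, and B. Sudakov, Complete minors and average degree -- a short proof, arXiv:2202.08530.

\bibitem{ast} N. Alon, P. Seymour, and R. Thomas, A separator theorem for nonplanar graphs, {\it J. Amer. Math. Soc.} 3 (1990), 801--808.

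\bibitem{bce} B. Bollob\'as, P. A. Catlin, and P. Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, {\it European J. Combin.} 1 (1980), 195--199.

\bibitem{bm} M. Buci\'c and R. Montgomery, Towards the Erd\H{o}s--Gallai cycle decomposition conjecture, arXiv:2211.07689.

\bibitem{cdov} C. Chun, G. Ding, B. Oporowski, and D. Vertigan, Unavoidable parallel minors of 4-connected graphs, {\it J. Graph Theory} 60 (2009), 313--326; arXiv:math/0606577.

\bibitem{dg} N. Dragani\'c and A. Gir\~ao, Cycles with almost linearly many chords, arXiv:2601.08769.

\bibitem{dmtt} Z. Dvo\v{r}\'ak, B. Martins, S. Thomass\'e, and N. Trotignon, Lollipops, dense cycles and chords, arXiv:2502.04726.

\bibitem{hkrs} M. M. Halld\'orsson, G. Kortsarz, J. Radhakrishnan, and S. Sivasubramanian, Complete partitions of graphs, {\it Combinatorica} 27 (2007), 519--550.

\bibitem{hkl} J. Haslegrave, J. Kim, and H. Liu, Extremal density for sparse minors and subdivisions, {\it Int. Math. Res. Not.} (2022), 15505--15548.

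\bibitem{hax} P. E. Haxell, A condition for matchability in hypergraphs, {\it Graphs Combin.} 11 (1995), 245--248.

\bibitem{ksi} J. Koml\'os and M. Simonovits, Szemer\'edi's regularity lemma and its applications in graph theory, in {\it Combinatorics, Paul Erd\H{o}s is Eighty}, Vol.~2, J\'anos Bolyai Math. Soc., Budapest, 1996, 295--352.

\bibitem{ksz} J. Koml\'os and E. Szemer\'edi, Topological cliques in graphs II, {\it Combin. Probab. Comput.} 5 (1996), 79--90.

\bibitem{kos} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, {\it Combinatorica} 4 (1984), 307--316.

\bibitem{kst} T. K\H{o}v\'ari, V. T. S\'os, and P. Tur\'an, On a problem of K. Zarankiewicz, {\it Colloq. Math.} 3 (1954), 50--57.

\bibitem{krs} M. Krivelevich and B. Sudakov, Minors in expanding graphs, {\it Geom. Funct. Anal.} 19 (2009), 294--331.

\bibitem{ko} D. K\"uhn and D. Osthus, Complete minors in $K_{s,s}$-free graphs, {\it Combinatorica} 25 (2005), 49--64.

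\bibitem{luc} T. \L uczak, $R(C_n,C_n,C_n)\leq(4+o(1))n$, {\it J. Combin. Theory Ser. B} 75 (1999), 174--187.

\bibitem{rs} N. Robertson and P. D. Seymour, Graph minors. XIII. The disjoint paths problem, {\it J. Combin. Theory Ser. B} 63 (1995), 65--110.

\bibitem{ss} A. Shapira and B. Sudakov, Small complete minors above the extremal edge density, {\it Combinatorica} 35 (2015), 75--94.

\bibitem{th84} A. Thomason, An extremal function for contractions of graphs, {\it Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.

\bibitem{th01} A. Thomason, The extremal function for complete minors, {\it J. Combin. Theory Ser. B} 81 (2001), 318--338.

\end{thebibliography}

\end{document}
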